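\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\smallskip}

\newcommand{\LV}{\mathcal{L}(V)}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\reg}{\mathrm{reg}}

\title{Monge--Amp\`ere equations of Goursat type and their characteristics: a short proof of the characterization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A Monge--Amp\`ere equation (MAE) of Goursat type in $n$ independent variables,
\[
\det\left\|\frac{\partial^2 f}{\partial x^i\partial x^j}-b_{ij}(x,f,\nabla f)\right\|=0,
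\]
consists of the Lagrangian planes that meet an $n$-dimensional subdistribution $\cD$ of a contact distribution. Alekseevsky, Alonso-Blanco, Manno and Pugliese showed that its symbol is the product of two lines which sweep out $\cD$ and $\cD^\perp$, that the equation determines this pair, and that such behaviour of the symbol locally characterizes the Goursat class. We give a short, self-contained proof for every $n$. It rests on two elementary lemmas: one rotates a Lagrangian plane about a hyperplane, and the other reads off the leading term of a determinant.
\end{abstract}

\medskip
\noindent\textbf{MSC Classification 2020:} 53D10, 35A30, 53D12

\tableofcontents

\section{Introduction}

\subsection{Characteristics of $2^{nd}$ order PDEs and MAEs of Goursat type}

The characteristics of a scalar equation
\[
G(x^i,z,p_i,p_{ij})=0,\qquad p_i=\frac{\partial z}{\partial x^i},\quad p_{ij}=\frac{\partial^2z}{\partial x^i\partial x^j},
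\]
are given by the zeros of its symbol $\sum_{i\le j}G_{p_{ij}}\eta_i\eta_j$. For a non-elliptic equation in two independent variables they define two directions in the space $(x^i,z,p_i)$. These directions move with the $p_{ij}$, and the classical MAEs are the equations for which each of them stays in a fixed plane. A recent account of this case is in \cite{EMMS}.

\smallskip\noindent
In 1899 Goursat \cite{Goursat} proposed the equations
\begin{equation}\label{eq.Goursat}
\det\|p_{ij}-b_{ij}(x,z,p)\|=0
\end{equation}
as the analogue in $n$ variables. The matrix $\|b_{ij}\|$ need not be symmetric. In Lychagin's description of MAEs by $n$-forms \cite{Lychagin}, these equations correspond to decomposable forms, and Machida and Morimoto \cite{MaMo} studied their characteristic systems from that point of view. The characterization of \eqref{eq.Goursat} among all $2^{nd}$ order PDEs, which is our subject, is due to Alekseevsky, Alonso-Blanco, Manno and Pugliese \cite{AAMP}. Later work interprets \eqref{eq.Goursat} as a Lagrangian Chow transform \cite{GMM}, treats a third order analogue \cite{MM}, and replaces the linear spaces by quadric cones when $n=3$ \cite{GMMS}.

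\smallskip\noindent
We keep the setting of \cite{AAMP}. Let $(M,\cC)$ be a contact manifold of dimension $2n+1$. Locally $\cC=\ker\theta$ with $\theta=dz-p_idx^i$, and $\omega=d\theta|_{\cC}$ is a symplectic form, defined up to a factor. The Lagrangian planes of all the spaces $\cC_m$ form a bundle $\pi:M^{(1)}\to M$. We write $L_{m^1}$ for a point $m^1\in M^{(1)}$ regarded as a plane. By a \emph{$2^{nd}$ order PDE} we mean a hypersurface $\cE\subset M^{(1)}$ that projects onto $M$, and its fibres are denoted by $\cE_m$. A smooth $n$-dimensional subdistribution $\cD\subset\cC$ gives the set
\[
\cE_{\cD}=\{m^1\in M^{(1)}\mid L_{m^1}\cap\cD_{\pi(m^1)}\neq0\},
\]
which may have singular points and is the intrinsic form of \eqref{eq.Goursat}.

\subsection{Main results and plan of the paper}

We prove the characterization theorem of \cite{AAMP} in both directions. It comprises Theorems 5.14 and 5.15 of that paper and their linear counterparts, Theorems 3.19, 3.28 and 3.30. (Statement numbers and comparisons of proofs refer to the arXiv version.) Its content is as follows.
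\begin{itemize}
\item At a regular point $L$ of $\cE_{\cD}$ the symbol is the product of the lines $L\cap\cD$ and $L\cap\cD^\perp$. The characteristic hyperplanes are those through one of these lines, and all of them are strongly characteristic (Theorems \ref{th.linear} and \ref{th.MAE}).
\item Along a fibre of the equation the two lines fill $\cD_m$ and $\cD_m^\perp$, and no other $n$-plane defines the same fibre (same theorems).
\item Conversely, if the symbol of $\cE$ is a product of two lines which fill $n$-dimensional distributions $\cD_1$ and $\cD_2$, then $\cD_2=\cD_1^\perp$, and $\cE=\cE_{\cD_1}=\cE_{\cD_2}$ near every point of $\cE$ (Theorem \ref{th.criterion}).
\end{itemize}
The only earlier proof for arbitrary $n$ that we know is that of \cite{AAMP}. There, uniqueness of the pair $\{\cD_m,\cD_m^\perp\}$ comes from determinants of order $2n$ on a three-parameter family of planes, an analysis of three cases, and a comparison over all pairs of indices. The symbol is found through adjugate matrices. Characteristic hyperplanes require a third argument, which uses a theorem on general MAEs and successive changes of symplectic basis.

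\smallskip\noindent
Here Lemma \ref{lem.rotation} replaces the first and third arguments, and Lemma \ref{lem.leading} replaces the second. Neither involves a case analysis. They also settle two points that receive no separate argument in \cite{AAMP}: every line of $\cD_m$ comes from a \emph{regular} point, and the equation in the converse statement avoids the singular points of $\cE_{\cD_1}$.

\smallskip\noindent
We take from \cite{AAMP} the identity \eqref{eq.perp}, the description of the equation by a decomposable form, and the idea of deriving the converse from the inclusion $\cE\subset\cE_{\cD_1}$. The step in Lemma \ref{lem.rotation} is a symplectic version of raising the rank of a matrix by a rank one correction, a familiar device in matrix completion (see \cite[Section 2]{IKS}). When $\cD_m$ is Lagrangian, the fibre of $\cE_\cD$ is the Maslov cycle \cite{Arnold}, and the pairing in Lemma \ref{lem.leading} is the crossing form of Robbin and Salamon \cite{RS}.

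\smallskip\noindent
Section \ref{sec.LG} recalls the definitions. Section \ref{sec.ED} proves the two lemmas and the theorem for a single fibre. Section \ref{sec.MAE} passes to differential equations. No result of the papers cited above is used in the proofs.

\medskip\noindent\textbf{\large Notations and conventions:}

\smallskip\noindent
Vector spaces are real and $n\ge2$. Repeated Latin indices are summed from $1$ to $n$. Two subspaces \emph{meet} if their intersection is nonzero. We write $\langle\,\cdot\,\rangle$ for linear span, $U^0$ for the annihilator of $U$, $U^\perp$ for its $\omega$-orthogonal complement, and $\vee$ for the symmetric product. The product of two lines is the product of their generators, taken up to a nonzero factor.

\section{The Lagrangian Grassmannian $\LV$ and characteristics of its hypersurfaces}\label{sec.LG}

Let $(V,\omega)$ be a symplectic space of dimension $2n$, and let $\LV$ be the manifold of its Lagrangian planes $L=L^\perp$. A symplectic basis, with $\omega(e_i,e^j)=\delta_i^j$, gives the chart
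\[
P=\|p_{ij}\|=P^T\ \longmapsto\ L_P=\langle w_1,\dots,w_n\rangle,\qquad w_i=e_i+p_{ij}e^j .
\]
Every Lagrangian plane is the origin of such a chart. The velocity of a curve $L_t$ at $L=L_0$ is identified with the bilinear form
\begin{equation}\label{eq.velocity}
Q(v,w)=\omega\big(w,\dot v(0)\big),\qquad v,w\in L,
\end{equation}
where $v(t)\in L_t$ is any smooth curve with $v(0)=v$. In a chart $Q(w_i,w_j)=\dot p_{ij}(0)$. Thus $T_L\LV=S^2L^*$ and $T^*_L\LV=S^2L$.

\smallskip\noindent
For an isotropic subspace $U$, let $U^{(1)}$ be the set of Lagrangian planes containing $U$. If $H=\ker\eta$ is a hyperplane of $L$, then in a chart with origin $L$ the set $H^{(1)}$ is the line $P=t\,\eta\otimes\eta$.

\begin{definition}
Let $L$ be a point of a hypersurface $\E=\{F=0\}$ of $\LV$. The \textbf{conformal metric}, or symbol, $g_\E$ at $L$ is the tensor $(dF)_L\in S^2L$, taken up to a nonzero factor. The \textbf{characteristic cone} consists of the rank one forms $Q$ with $(dF)_L(Q)=0$. A hyperplane $H\subset L$ is \textbf{characteristic} if $(dF)_L$ vanishes on $T_LH^{(1)}$, and \textbf{strongly characteristic} if $H^{(1)}\subset\E$.
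\end{definition}
By the description of $H^{(1)}$ above,
\begin{equation}\label{eq.char}
\ker\eta\text{ is characteristic}\iff g_\E(\eta,\eta)=0 .
\end{equation}
None of these notions changes when $\omega$ is rescaled.

\section{Hypersurfaces $\E_D$ of $\LV$ and their characteristics}\label{sec.ED}

Fix an $n$-dimensional subspace $D\subset V$ and put $\E_D=\{L\in\LV\mid L\cap D\ne0\}$. Every Lagrangian plane $L$ satisfies
\begin{equation}\label{eq.perp}
L\cap D^\perp=(L+D)^\perp,\qquad\text{hence}\qquad\dim(L\cap D^\perp)=\dim(L\cap D).
\end{equation}
In particular $\E_D=\E_{D^\perp}$. A point $L\in\E_D$ is \textbf{regular} if this common dimension is $1$, and \textbf{singular} otherwise. A regular point carries the two lines
\[
\ell_L=L\cap D,\qquad \ell'_L=L\cap D^\perp .
\]

\subsection{Rotation of a Lagrangian plane about a hyperplane}

\begin{lemma}\label{lem.rotation}
For every isotropic subspace $U\subset V$,
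\[
\min_{L\in U^{(1)}}\dim(L\cap D)=\max\big\{\dim(U\cap D),\ \dim(U\cap D^\perp)\big\}.
\]
In particular, $U^{(1)}\subset\E_D$ iff $U$ meets $D$ or $D^\perp$.
\end{lemma}
\begin{proof}
The inequality $\ge$ follows from \eqref{eq.perp}. Suppose that $L\in U^{(1)}$ and that $\dim(L\cap D)$ exceeds the right hand side. We show that it can be lowered.

By \eqref{eq.perp} there are vectors $a\in L\cap D$ and $a'\in L\cap D^\perp$ outside $U$. Take a hyperplane $H$ of $L$ which contains $U$ but neither $a$ nor $a'$. As $\dim H^\perp=n+1$, there is $v\in H^\perp\setminus L$, and $\widetilde L=H+\langle v\rangle$ belongs to $U^{(1)}$. The vector $v$ is orthogonal to $H$ but not to $L=H+\langle a'\rangle$, so $\omega(a',v)\ne0$. Hence the form $\omega(a',\cdot\,)$ has kernel $H$ on $\widetilde L$. It vanishes on $D$, so
\[
\widetilde L\cap D=H\cap D .
\]
This is a proper subspace of $L\cap D$, since it does not contain $a$.
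\end{proof}

\subsection{The conformal metric and the singular points of $\E_D$}

Let $\Omega$ be the pull-back to $V$ of a volume form on $V/D$. If $w_1,\dots,w_n$ is a basis of $L$ depending smoothly on $L$, then $\E_D$ is locally the zero set of
\[
F(L)=\Omega(w_1,\dots,w_n).
\]
Other choices multiply $F$ by a nowhere vanishing function, and we use $F$ to define $g_{\E_D}$. If $D=\langle e_i+b_{ij}e^j\rangle$, then $e_i+p_{ij}e^j\equiv(p_{ij}-b_{ij})e^j$ modulo $D$, so $F$ is $\det\|p_{ij}-b_{ij}\|$ up to such a factor.

\begin{lemma}\label{lem.leading}
Let $L\in\E_D$, and let $a_1,\dots,a_k$ and $a'_1,\dots,a'_k$ be bases of $L\cap D$ and $L\cap D^\perp$. There is a constant $c\ne0$ such that, for every smooth curve $L_t$ with $L_0=L$ and velocity $Q$,
\begin{equation}\label{eq.leading}
F(L_t)=c\,t^k\det\|Q(a_\alpha,a'_\beta)\|+O(t^{k+1}).
\end{equation}
\end{lemma}
\begin{proof}
Write $w_i(t)$ for the basis of $L_t$. After a constant change of basis, $w_\alpha(0)=a_\alpha$ for $\alpha\le k$. Then $w_\alpha(t)\equiv t\,\dot w_\alpha(0)+O(t^2)$ modulo $D$, and therefore
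\[
F(L_t)=t^k\,\Omega(\dot w_1,\dots,\dot w_k,w_{k+1},\dots,w_n)\big|_{t=0}+O(t^{k+1}).
\]
The vectors $w_{k+1}(0),\dots,w_n(0)$ give a basis of $(L+D)/D$, so inserting them in $\Omega$ leaves a volume form on $V/(L+D)$. By \eqref{eq.perp}, the forms $\omega(a'_\beta,\cdot\,)$ are linear coordinates on this quotient. The coefficient of $t^k$ is thus a fixed nonzero multiple of $\det\|\omega(a'_\beta,\dot w_\alpha(0))\|$. Now apply \eqref{eq.velocity}.
\end{proof}

\smallskip\noindent
The following consequence is needed only for the converse theorem.

\begin{corollary}\label{cor.smooth}
A smooth hypersurface $\E$ of $\LV$ contained in $\E_D$ consists of regular points of $\E_D$.
\end{corollary}
\begin{proof}
Let $L\in\E$, let $0\ne g\in S^2L$ be an equation of $T_L\E$, and keep the notation of Lemma \ref{lem.leading}. Choose $\eta_1,\dots,\eta_k\in L^*$ so that
\[
\Delta=\det\|\eta_\gamma(a_\alpha)\|,\qquad \Delta'=\det\|\eta_\gamma(a'_\beta)\|,\qquad g(\eta_1,\eta_1),\ \dots,\ g(\eta_k,\eta_k)
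\]
are all nonzero. This is possible because each is a nonzero polynomial on $(L^*)^k$. If $k\ge2$, there are numbers $s_\gamma$, all nonzero, with $\sum s_\gamma\, g(\eta_\gamma,\eta_\gamma)=0$. Then $Q=\sum s_\gamma\,\eta_\gamma\otimes\eta_\gamma$ is the velocity of a curve in $\E$, along which $F$ vanishes. But $\det\|Q(a_\alpha,a'_\beta)\|=s_1\cdots s_k\,\Delta\Delta'\ne0$, which contradicts \eqref{eq.leading}.
\end{proof}

\subsection{Characteristics of $\E_D$ and reconstruction of $D$}

\begin{theorem}\label{th.linear}
Let $D\subset V$ be an $n$-dimensional subspace.
\begin{enumerate}
\item The metric $g_{\E_D}$ vanishes exactly at the singular points. At a regular point $L$ it equals $\ell_L\vee\ell'_L$, and the characteristic cone is
\[
\{\pm\eta\otimes\eta\mid 0\ne\eta\in\ell_L^{\,0}\cup\ell_L'^{\,0}\}.
\]
\item A hyperplane of $L\in\E_D$ is characteristic iff it meets $D$ or $D^\perp$, iff it is strongly characteristic. At a regular point such hyperplanes form two $(n-2)$-parameter families, whose intersections are $\ell_L$ and $\ell'_L$ respectively. The families coincide iff $\ell_L=\ell'_L$.
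\item Every line of $D$ equals $\ell_L$ for some regular $L$, and every line of $D^\perp$ equals $\ell'_L$ for some regular $L$.
\item An $n$-dimensional subspace $\widetilde D$ satisfies $\E_{\widetilde D}=\E_D$ iff $\widetilde D=D$ or $\widetilde D=D^\perp$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. For $k\ge2$, formula \eqref{eq.leading} gives $(dF)_L=0$. For $k=1$ it gives $(dF)_L(Q)=c\,Q(a_1,a'_1)$, that is, $(dF)_L=c\,a_1\vee a'_1\neq0$. The value of this covector on $\eta\otimes\eta$ is $c\,\eta(a_1)\eta(a'_1)$.

\smallskip\noindent
2. By \eqref{eq.char} and part 1, the characteristic hyperplanes at a regular point are those containing $\ell_L$ or $\ell'_L$. At a singular point every hyperplane is characteristic, and every hyperplane meets $L\cap D$. By Lemma \ref{lem.rotation}, a hyperplane meets $D$ or $D^\perp$ iff it is strongly characteristic.

\smallskip\noindent
3. If $U$ is a line of $D$ or of $D^\perp$, the minimum in Lemma \ref{lem.rotation} is $1$. So some regular $L$ contains $U$.

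\smallskip\noindent
4. Suppose $\E_{\widetilde D}=\E_D$. Every line $U\subset\widetilde D$ has $U^{(1)}\subset\E_D$, so $\widetilde D\subset D\cup D^\perp$ by Lemma \ref{lem.rotation}. A vector space is never the union of two proper subspaces, hence $\widetilde D=D$ or $\widetilde D=D^\perp$. The converse follows from \eqref{eq.perp}.
\end{proof}

\begin{remark}
At a regular point the metric has rank $1$ if $\ell_L\subset D\cap D^\perp$, and rank $2$ otherwise. By part 3, the rank is $1$ at all regular points iff $D$ is Lagrangian, and $2$ at all regular points iff $D\cap D^\perp=0$. For any other $D$ both values occur.
\end{remark}

\section{MAEs $\cE_\cD$ and their characterization among $2^{nd}$ order PDEs}\label{sec.MAE}

\subsection{Characteristics of $\cE_\cD$}

The metric and the characteristics of an equation at $m^1$ are, by definition, those of its fibre through $m^1$. The fibre of $\cE_\cD$ over $m$ is $\E_{\cD_m}\subset\mathcal L(\cC_m)$, and we write $\cE^\reg_\cD$ for the set of regular points of all fibres. Theorem \ref{th.linear}, with $V=\cC_m$ and $D=\cD_m$, gives the direct half of the characterization.

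\begin{theorem}\label{th.MAE}
Let $\cD\subset\cC$ be an $n$-dimensional subdistribution, and let $m^1\in\cE^\reg_\cD$ lie over $m$. Then
\[
(g_{\cE_\cD})_{m^1}=\ell_{m^1}\vee\ell'_{m^1},\qquad \ell_{m^1}=L_{m^1}\cap\cD_m,\quad \ell'_{m^1}=L_{m^1}\cap\cD^\perp_m .
\]
The characteristic hyperplanes $\ker\eta\subset L_{m^1}$ are those containing $\ell_{m^1}$ or $\ell'_{m^1}$. They are strongly characteristic, and the corresponding forms $\pm\eta\otimes\eta$ make up the characteristic cone. As $m^1$ runs over the regular points of the fibre, $\ell_{m^1}$ fills $\cD_m$ and $\ell'_{m^1}$ fills $\cD^\perp_m$. No other $n$-plane of $\cC_m$ defines this fibre.
\end{theorem}

\begin{remark}
Lemma \ref{lem.rotation} with $U=0$ provides a Lagrangian complement of $\cD_m$. A linear symplectic change of the variables $(x,p)$, lifted to a contact transformation, takes it to $\langle\partial_{p_1},\dots,\partial_{p_n}\rangle$. Near $m$ we then have $\cD=\langle\partial_{x^i}+p_i\partial_z+b_{ij}\partial_{p_j}\rangle$, and $\cE_\cD$ takes the form \eqref{eq.Goursat}. Conversely, any functions $b_{ij}$ define a subdistribution by this formula.
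\end{remark}

\subsection{A criterion for a PDE to be locally of Goursat type}

Since $\cD$ is smooth, the function $F$ of Section \ref{sec.ED} can be chosen smooth near any point of $M^{(1)}$. By Theorem \ref{th.linear}, $\cE_\cD^\reg$ is the part of $\{F=0\}$ where the differential of $F$ along the fibre is nonzero. Hence $\cE^\reg_\cD$ is a smooth hypersurface of $M^{(1)}$, and it is open in $\cE_\cD$.

\begin{theorem}\label{th.criterion}
Let $\cE\subset M^{(1)}$ be a $2^{nd}$ order PDE such that:
\begin{enumerate}
\item at every $m^1\in\cE$ one has $(g_\cE)_{m^1}=\ell_{m^1}\vee\ell'_{m^1}$ for two lines of $L_{m^1}$;
\item there are $n$-dimensional subdistributions $\cD_1,\cD_2\subset\cC$ such that, as $m^1$ runs over any fibre $\cE_m$, the lines $\ell_{m^1}$ span $(\cD_1)_m$ and the lines $\ell'_{m^1}$ span $(\cD_2)_m$. (This holds, in particular, if they fill these spaces.)
\end{enumerate}
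Then $\cE$ is an open subset of $\cE^\reg_{\cD_1}$ and $\cD_2=\cD_1^\perp$. Thus $\cE=\cE_{\cD_1}=\cE_{\cD_2}$ in a neighbourhood of every point of $\cE$.

Conversely, a PDE which is an open subset of some $\cE^\reg_\cD$ satisfies 1 and 2, with $\cD_1=\cD$ and $\cD_2=\cD^\perp$.
\end{theorem}
\begin{proof}
Since $\ell_{m^1}\subset L_{m^1}\cap(\cD_1)_m$, we have $\cE\subset\cE_{\cD_1}$. The metric $g_\cE$ is nowhere zero, so the fibres of $\cE$ are smooth hypersurfaces, and Corollary \ref{cor.smooth} gives $\cE\subset\cE^\reg_{\cD_1}$. These two manifolds have the same dimension, so the first is open in the second. Their metrics therefore agree, and by Theorem \ref{th.MAE}
\[
\ell_{m^1}\vee\ell'_{m^1}=\big(L_{m^1}\cap(\cD_1)_m\big)\vee\big(L_{m^1}\cap(\cD_1)_m^\perp\big).
\]
The first factors are equal, and the symmetric algebra has no zero divisors. Hence every line $\ell'_{m^1}$ lies in $(\cD_1)^\perp_m$. These lines span $(\cD_2)_m$, so $\cD_2=\cD_1^\perp$, and $\cE_{\cD_2}=\cE_{\cD_1}$ by \eqref{eq.perp}.

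\smallskip\noindent
Conversely, let $\cE$ be open in $\cE^\reg_\cD$. Property 1 is in Theorem \ref{th.MAE}. Take $L\in\cE_m$ and write $L\cap\cD_m=\langle a\rangle$. The group $Sp(\cC_m)$ is transitive on nonzero vectors, so every $b\in\cD_m$ close to $a$ equals $\varphi(a)$ for some $\varphi$ close to the identity. The plane $\varphi(L)$ contains $b$ and is close to $L$, so it belongs to $\cE_m$. Thus the lines $\ell_{m^1}$ cover a neighbourhood of $a$ in $\cD_m$, and they span $\cD_m$. The same argument applies to $\cD^\perp_m$.
\end{proof}

\begin{remark}
The spaces $(\cD_1)_m$ are taken to form a smooth distribution, as the definition of $\cE_{\cD_1}$ requires both here and in \cite{AAMP}. This is automatic if $\ell_{m^1}$ depends smoothly on $m^1$: choose $n$ points of $\cE_m$ whose lines span $(\cD_1)_m$, and extend them to local sections of the submersion $\cE\to M$. With no assumption on the dependence on $m$, the same proof shows that each $\cE_m$ is open in $\E_{(\cD_1)_m}$ and that $(\cD_2)_m=(\cD_1)_m^\perp$.
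\end{remark}

\begin{example}
Let $n=2$, $b_{11}=b_{22}=0$ and $b_{12}=-b_{21}=b$. Equation \eqref{eq.Goursat} becomes
\[
p_{11}p_{22}-p_{12}^2+b^2=0,
\]
and passing from $\cD_m$ to $\cD_m^\perp$ changes the sign of $b$. For $b^2=(x^1)^2+(x^2)^2$ the equation has smooth coefficients and each fibre is of type $\E_D$, but no choice of signs makes $b$ smooth near $x^1=x^2=0$. So the smoothness of $\cD_1$ cannot be deduced from conditions on the separate fibres.
\end{example}

\end{document}
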